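\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We give a short combinatorial proof of the Grasshopper theorem of Feh\'er and Nagy, which determines how many values can be forbidden for each partial sum of a sequence of distinct integers so that some rearrangement still avoids them all. We match the forbidden values with inversions and then swap two terms at a time. The only result we quote is Hall's marriage theorem. We also derive their bound for the linear extension of the Erd\H os--Heilbronn problem from one determinant.
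\end{abstract}
\title{The Grasshopper theorem using inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
The aim of this paper is to show that a theorem on partial sums, found with the help of equivariant cohomology, follows from a simple exchange argument.

\subsection{Known results}
A grasshopper starts at $0$ and makes $k$ jumps, given by distinct integers of arbitrary sign, in an order of its choice. If it chooses the ordering $w=(w_1,\dots,w_k)$, then after $p$ jumps it stands at
\[ s_p(w)=w_1+\dots+w_p. \]

\begin{definition*}
We call $\mathbf b=(b_1,\dots,b_{k-1})\in\Z_{\ge0}^{k-1}$ \emph{admissible} if, whatever the $k$ distinct jumps and the sets $M_p\subset\Z$ with $|M_p|=b_p$ are, some ordering $w$ of the jumps has $s_p(w)\notin M_p$ for all $1\le p\le k-1$.
\end{definition*}

Starting from Problem 6 of the 2009 International Mathematical Olympiad, K\'os \cite{kos} treated the case $k=2n$, $\mathbf b=(n,\dots,n)$ with the polynomial method. The complete answer is due to Feh\'er and Nagy \cite{fn}. Say that a pair of positions $(i,j)$, $1\le i<j\le k$, \emph{spans} $p$ if $i\le p<j$. Let $K(P)$ be the number of pairs spanning at least one element of the set $P$. (Our pair $(i,j)$ is written as $(i,j-1)$ in \cite{fn}.)

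\begin{theorem*}{\bf\ref{grasshopper}}
The admissible sequences are exactly those for which
\[ \sum_{p\in P}b_p\le K(P)\qquad\text{for every }P\subset\{1,\dots,k-1\}. \]
\end{theorem*}

The hard part is the sufficiency of the inequalities. In \cite{fn} the degree of the flag manifold is computed with both the Atiyah--Bott--Berline--Vergne and the Borel--Hirzebruch formulas. The sequence $\mathbf b$ is enlarged to have sum $\binom k2$, and Hall's theorem shows that the corresponding coefficient of the resulting identity is nonzero. As remarked there, the geometry can be replaced by the Combinatorial Nullstellensatz, but the coefficient still has to be identified. We do not know of an earlier proof without polynomials, even in the case of K\'os.

\subsection{New proofs}
We keep the bipartite graph of \cite{fn}, but we use a matching in it to tell the grasshopper which two jumps to swap. The grasshopper begins with the decreasing order, and every forbidden value which it may still hit is matched with an inversion. If it lands on a forbidden value, it swaps the corresponding inversion. The new observation, Lemma \ref{exchange}, is that the rest of the matching can be kept alive, provided that the two swapped jumps were chosen as close in size as possible. This lemma replaces all the geometry and algebra, and it finds the ordering in polynomial time.

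Section \ref{sec:warmup} shows the idea for one forbidden set, and Section \ref{sec:grasshopper} contains the whole proof of Theorem \ref{grasshopper}. In the independent Section \ref{sec:sun} we give a short proof of the bound of \cite{fn} related to a conjecture of Sun.

\section{Warmup: one forbidden set}\label{sec:warmup}
If only $b_p$ is nonzero, then sufficiency says that $k$ distinct integers have at least $p(k-p)+1$ different sums of $p$ distinct terms. This is the integer case of the Dias da Silva--Hamidoune theorem \cite{dsh}, and it has a well-known direct proof.

Begin with the decreasing order. As long as the first $p$ jumps are not the $p$ smallest, one of them can be swapped with the next smaller jump, standing after position $p$. Each such swap lowers $s_p$, and it lowers the sum of the ranks of the first $p$ jumps by exactly one. So we can make $p(k-p)$ swaps.

The feature to retain is that a swap of this kind increases no partial sum. Thus a forbidden value, once left behind, is never met again. With several forbidden sets we have to make sure that escaping from one of them does not use up the swaps needed for the others.

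\section{The Grasshopper theorem}\label{sec:grasshopper}
\begin{theorem}[Feh\'er--Nagy]\label{grasshopper}
The admissible sequences are exactly those for which
\begin{equation}\label{hall}
\sum_{p\in P}b_p\le K(P)\qquad\text{for every }P\subset\{1,\dots,k-1\}.
\end{equation}
\end{theorem}

\subsection{The inequalities are sufficient}
Fix the jumps and the sets $M_p$. An \emph{inversion} of an ordering $w$ is a pair of positions $(i,j)$ with $i<j$ and $w_i>w_j$. Its \emph{gap} is $w_i-w_j$.

\begin{definition}
A \emph{mine} is a pair $(p,m)$ with $m\in M_p$. It is \emph{live} for $w$ if $m\le s_p(w)$. The ordering $w$ is \emph{good} if its live mines can be placed on distinct inversions of $w$, each mine $(p,m)$ on an inversion spanning $p$.
\end{definition}

\begin{lemma}\label{exchange}
If $w$ is good and $s_p(w)\in M_p$ for some $p$, then swapping the two entries of a suitable inversion of $w$ gives a good ordering.
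\end{lemma}

\begin{proof}
The mine $\mu=(p,s_p(w))$ is live. Among all placements of the live mines choose one in which the inversion $(i,j)$ carrying $\mu$ has the smallest gap. Let $w'$ be obtained by swapping $w_i$ and $w_j$. The sums $s_q$ with $i\le q<j$ decrease and the others do not change. So $\mu$ ceases to be live, and no mine becomes live.

Apart from $(i,j)$, a pair can gain or lose the property of being an inversion only if it joins $i$ or $j$ to a position $h$ with $w_j<w_h<w_i$. Consider such an $h$.

Suppose that $h>p$. Then $(i,h)$ is an inversion of $w$ which spans $p$ and has a smaller gap than $(i,j)$. It carries a mine $(q,m)$, since otherwise we could move $\mu$ there. Moreover $(i,j)$ does not span $q$, since otherwise the two mines could trade places. Hence
\[ i<j\le q<h. \]
So of the two pairs $(i,h)$ and $(j,h)$, only the first is an inversion of $w$, and only the second is an inversion of $w'$. As $(j,h)$ spans $q$, we move the mine from $(i,h)$ to $(j,h)$.

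The case $h\le p$ is symmetric. The inversion $(h,j)$ spans $p$ and has a smaller gap, so it carries a mine $(q,m)$ with $h\le q<i<j$. We move this mine to the new inversion $(h,i)$.

Do this for every such $h$, and discard the mines which are no longer live. The result is a placement for $w'$.
\end{proof}

Assume now \eqref{hall}. Hall's theorem \cite{hall} says that one class of a finite bipartite graph can be matched into the other if each of its subsets $X$ has at least $|X|$ neighbours. Join each mine $(p,m)$ to the pairs spanning $p$. If $X$ is a set of mines and $P$ is the set of their first coordinates, then $|X|\le\sum_{p\in P}b_p$, and $X$ has $K(P)$ neighbours. So all the mines can be matched. In the decreasing order every pair is an inversion, hence this order is good.

Choose a good ordering $w$ with $\sum_q s_q(w)$ minimal. Swapping an inversion lowers this sum, so Lemma \ref{exchange} shows that $s_p(w)\notin M_p$ for all $p$. Thus $\mathbf b$ is admissible.

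\subsection{The inequalities are necessary}
Here we use the construction of \cite{fn}, normalized so as to avoid computation. Let $\mathbf b$ be admissible and let $P=\{p_1<\dots<p_r\}$. Put $p_0=0$, $p_{r+1}=k$ and $n_t=p_t-p_{t-1}$. Cutting after the elements of $P$ divides the positions into blocks of sizes $n_1,\dots,n_{r+1}$, and $K(P)$ counts the pairs not contained in one block.

Take the jumps $0,1,\dots,k-1$, and for an ordering $w$ put
\[ e_t=s_{p_t}(w)-\sum_{l=1}^t\binom{n_l}2. \]
Any $n$ of the jumps have sum at least $\binom n2$, so
\[ 0=e_0\le e_1\le\dots\le e_{r+1}=\binom k2-\sum_{l=1}^{r+1}\binom{n_l}2=K(P). \]
Let $c_t=b_{p_1}+\dots+b_{p_t}$, with $c_0=0$. For $1\le t\le r$ let $M_{p_t}$ consist of the $b_{p_t}$ integer values of $s_{p_t}$ corresponding to $c_{t-1}\le e_t<c_t$. Choose the other sets $M_p$ arbitrarily. For an ordering which avoids these sets, $e_{t-1}\ge c_{t-1}$ implies $e_t\ge c_{t-1}$, and hence $e_t\ge c_t$. By induction $c_r\le e_r\le K(P)$, which is \eqref{hall}. This completes the proof of Theorem \ref{grasshopper}. \qed

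\begin{remark}
Every position forms at least $|P|$ pairs with positions of other blocks, so $K(P)\ge k|P|/2$. Therefore the constant sequence $b_p=\lfloor k/2\rfloor$ is admissible. This includes the case of K\'os.
\end{remark}

\begin{remark}
The swap in Lemma \ref{exchange} is a covering relation of the Bruhat order. Postnikov and Stanley \cite{ps} express the degree of a Schubert variety as a sum over chains of such relations. The monomials occurring in this sum are described through inversions in \cite[Section 5.1]{fn} and by An, Tung and Zhang \cite{atz}. In particular, the correspondence between a lost inversion $(i,h)$ and a new inversion $(j,h)$ appears in \cite{atz}. It is used there going upwards, where pairs get longer and so continue to span what they spanned. We go downwards, where pairs get shorter, and we have to lower a prescribed $s_p$. The choice of the smallest gap is what makes this possible.
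\end{remark}

\section{The bound for Sun's problem revisited}\label{sec:sun}
Sun \cite{sun} proposed an extension of the Erd\H os--Heilbronn conjecture to linear forms. For large characteristic Feh\'er and Nagy proved the following estimate.

\begin{theorem}[Feh\'er--Nagy]\label{sunbound}
Let $A$ be an $n$-element subset of a field $\F$, and let $1\le k\le n$. Suppose that the distinct values among $u_1,\dots,u_k\in\F\setminus\{0\}$ occur $k_1,\dots,k_t$ times, and put
\[ d=k(n-k)+\sum_{i<j}k_ik_j. \]
If the characteristic of $\F$ is zero or larger than $d$, then $u_1a_1+\dots+u_ka_k$ takes at least $d+1$ values as $a_1,\dots,a_k$ run over distinct elements of $A$.
\end{theorem}

No order is available here, so we use an alternating sum, as in \cite{kos}. The resulting coefficient criterion is also stated in \cite[Section 5]{hk}. The role of the degree formula for partial flag manifolds is taken over by the uniqueness of Hermite interpolation.

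\begin{proof}
Put $u_{k+1}=\dots=u_n=0$, so that $d$ is the number of pairs $i<j$ with $u_i\ne u_j$. The case $d=0$ is trivial. Otherwise $d\ge n-1$, so both $d!$ and $(n-1)!$ are nonzero in $\F$. Let $r_i$ be the number of indices $j<i$ with $u_j=u_i$. Then $\sum r_i=\binom n2-d$.

Suppose that all the values occur among $m_1,\dots,m_d$. The polynomial
\[ f(x)=\prod_{i=1}^n x_i^{r_i}\prod_{l=1}^d(u_1x_1+\dots+u_nx_n-m_l) \]
has degree $\binom n2$ and vanishes at every ordering of $A$. The alternating sum of a monomial $\prod x_i^{e_i}$ is $\det(x_j^{e_i})$. In degree at most $\binom n2$ this is zero unless the exponents are $0,\dots,n-1$ in some order. So the multinomial theorem gives
\[ \sum_{\pi\in S_n}\sgn(\pi)f(x_{\pi(1)},\dots,x_{\pi(n)})
=d!\,\det(H)\prod_{i<j}(x_j-x_i), \]
where
\[ H=\left(\frac{u_i^{\,j-r_i}}{(j-r_i)!}\right)_{1\le i\le n,\ 0\le j\le n-1} \]
and the entries with $j<r_i$ are zero. Substituting the elements of $A$ we get $\det H=0$.

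The $(i,j)$ entry of $H$ is the $r_i$-th derivative of $z^j/j!$ at $u_i$. Hence a linear relation between the columns gives a nonzero polynomial $g$ of degree less than $n$ with $g^{(r_i)}(u_i)=0$ for all $i$. By Taylor's formula $g$ is divisible by $\prod_{i=1}^n(z-u_i)$, a contradiction.
\end{proof}

\section{Concluding Remarks}
The proof of Lemma \ref{exchange} needs only that no single move or trade lowers the gap of $\mu$. Such a placement is reached in fewer than $\binom k2$ moves or trades. Each swap removes a live mine, so there are at most $\sum b_p\le\binom k2$ swaps. Thus, after computing one bipartite matching, the grasshopper finds its route in polynomial time.

The proof of sufficiency works unchanged for real jumps and mines. It may also start from any good ordering $w$. If the jumps are labelled increasingly, the route obtained is at or below $w$ in the Bruhat order. For this labelling we recover the Bruhat restriction of \cite[Section 5.1]{fn}, in its formulation by inversions. We have not treated other labellings, nor the signed variants and the statements for small primes in \cite{fn}.

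\end{document}
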